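\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LE}{\mathit{LE}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\id}{\mathit{id}}
\newcommand{\Aut}{\mathit{Aut}}
\newcommand{\sd}{\mathbin{\vartriangle}}
\DeclareMathOperator{\trace}{tr}

\begin{document}

\title{A short proof of the generic vanishing of Lyapunov exponents
for rich $\SL(2,\R)$ cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a bounded map $A\colon X\to\SL(2,\R)$ on a non-atomic Lebesgue space.
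Bochi and Fayad proved that if the distribution of $A$ is rich, then the Lyapunov
exponents of $A$ vanish over the generic automorphism of $X$.

We give a short, self-contained proof. Each orbit segment is completed by a random
word of fixed length that makes the trace of the product bounded. One counting
inequality then shows that the completed words fit in $X$ as disjoint periodic towers.
The construction also applies in higher dimension.
\end{abstract}

\section{Introduction and statement of the results}

\emph{We write $\G$ for $\SL(2,\R)$, and $(X,\mu)$ for a non-atomic Lebesgue space
of finite measure.}

Let $\Aut(X,\mu)$ be the group of automorphisms of $(X,\mu)$, taken mod~$0$.
It carries the \emph{weak topology}, in which a basic neighborhood of $T$ is
$$
\{S;\ \mu(SB\sd TB)<\eps \text{ for all } B\in\cB\},
$$
where $\eps>0$ and $\cB$ is a finite family of measurable sets.

Fix a bounded measurable map $A\colon X\to\G$.
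For a \emph{word} $y=(y_1,\dots,y_r)\in X^r$ and for $T\in\Aut(X,\mu)$, put
$$
A(y)=A(y_r)\cdots A(y_1), \qquad A_T^n(x)=A(x,Tx,\dots,T^{n-1}x).
$$
The upper Lyapunov exponent, which is defined almost everywhere (see \cite{Ar}),
and its integral are
$$
\lambda(T,A,x)=\lim_{n\to\infty}\frac1n\log\|A_T^n(x)\|,
\qquad
\LE(A,T)=\int_X\lambda(T,A,x)\,d\mu(x).
$$

Bochi and Fayad \cite{BF} found an explicit condition on $A$ under which
$\LE(A,T)=0$ for generic $T$. From this they derived dichotomies between uniform
hyperbolicity and zero exponents, for automorphisms and for volume-preserving
homeomorphisms. Our purpose is to give a simpler proof of their main theorem.

\begin{rem}
The parallel problem, with $T$ fixed and $A$ varying, is treated in \cite{B,BV}.
Results of \cite{BF} are applied in \cite{BeV}, and a question raised there about
finitely valued maps is studied in \cite{FK,AR}.
The only earlier proof of theorem~\ref{t.main} that we know is the original one.
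\end{rem}

\subsection{The two-dimensional case}

Let $m$ be normalized Lebesgue measure on the projective line $\P^1$.

\begin{defn}[{\cite[definition 1.5]{BF}}]
The measure $\nu=A_*\mu$ is \emph{rich} if there are $N\ge1$ and $\kappa>0$ such that,
for all $v\in\P^1$ and all Borel sets $J\subset\P^1$,
\begin{equation}\label{e.rich}
\mu^N\{y;\ A(y)v\in J\}\ge\kappa\, m(J),
\qquad
\mu^N\{z;\ A(z)^{-1}v\in J\}\ge\kappa\, m(J).
\end{equation}
\end{defn}

In convolution notation, \eqref{e.rich} reads $\nu^{*N}*v\ge\kappa m$ and
$(\nu^{*N})^{-1}*v\ge\kappa m$.

\begin{theorem}[{\cite[theorem 1]{BF}}]\label{t.main}
If $A\colon X\to\G$ is bounded and measurable and $A_*\mu$ is rich, then
$\{T;\ \LE(A,T)=0\}$ is residual in $\Aut(X,\mu)$.
\end{theorem}

We obtain it from a quantitative statement:

\begin{prop}\label{p.approx}
Under the same hypotheses, there is a constant $c$ with the following property.
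For every $T\in\Aut(X,\mu)$, every finite family $\cB$ of measurable sets and every
$n\ge1$, there is $S\in\Aut(X,\mu)$ such that
$$
S^{n+2N}=\id,\qquad \LE(A,S)\le \frac cn,\qquad
\mu(SB\sd TB)\le \frac cn\quad\text{for all }B\in\cB.
$$
\end{prop}

Here is the idea. Follow the $T$-orbit of a random point for $n$ steps, and append
$2N$ random letters that make the trace of the product bounded independently of~$n$.
Richness allows us to do this so that each added letter has law at most $\mu/\kappa$.
The expected number of letters of the whole word in a set $P$ is then at most
$(n+2N/\kappa)\mu(P)$. So, after dividing all probabilities by $n+2N/\kappa$, each
atom of a fine partition has room for all the visits asked of it, and the words can be
laid out as disjoint periodic towers. These towers fill almost all of $X$, and they
imitate $T$ on all but a bounded number of levels.

\begin{rem}[Comparison with the original proof]
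In \cite{BF} a small, approximately rich part of $X$ is set aside in advance, and the
corrections are made inside it. To that end one introduces a least exponent of
order~$k$ and proves, with Rokhlin's classification of measurable partitions, that it
depends only on $A_*\mu$. It is estimated for a Dirac mass plus a $1$-rich measure,
using a uniform spectral radius theorem, and then in general by convexity.
Returning to the given $T$ takes a distance between measures on $\G$, an approximate
realization of convolutions by towers, Halmos' approximation theorem, and two
perturbations involving an induced cocycle.

All these steps are avoided here. Nothing is set aside: the added letters may overlap
each other and the orbit segments, and inequality \eqref{e.room} below resolves all the
overlaps at once. About Lebesgue spaces we use only that a measurable set has subsets
of every smaller measure, and that two sets of equal positive measure are isomorphic
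mod~$0$.
\end{rem}

\begin{rem}[Borrowed ideas]
Lowering the exponent by sending an expanded direction to a contracted one is the
method of Ma\~n\'e and Bochi, see \cite{B}. Doing so with two blocks that meet in the
middle, and reading the effect on the trace along a cyclic tower, comes from
\cite[proposition 2.7]{BF}, where it is applied to powers of one hyperbolic matrix.
The passage from density to genericity by semicontinuity is also as in \cite{BF}.
Cutting the atoms of a partition to turn a joint distribution into a map is a classical
device; compare \cite{H}, and \cite{CD} for cyclic maps in optimal transport.
\end{rem}

\subsection{The higher-dimensional case}

For $M\in\SL(d,\R)$, let $\sigma_1(M)\ge\dots\ge\sigma_d(M)$ be the singular values.
If $A\colon X\to\SL(d,\R)$ is bounded and measurable, the Lyapunov exponents
$\lambda_j=\lim\frac1n\log\sigma_j(A_T^n(x))$ exist almost everywhere \cite{Ar}.
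The same towers give:

\begin{theorem}\label{t.higher}
Let $A\colon X\to\SL(d,\R)$ be bounded and measurable, and let $1\le k<d$.
Suppose that \eqref{e.rich} holds with $\P^1$ replaced by the Grassmannian of $k$-planes
and $m$ by its rotation-invariant probability.
Then $\lambda_k=\lambda_{k+1}$ almost everywhere, for a residual set of $T\in\Aut(X,\mu)$.
\end{theorem}

\subsection{Structure of the paper}

Section~\ref{s.proof}, together with the standard semicontinuity property proved in the
appendix, is the whole proof of theorem~\ref{t.main}.
Theorem~\ref{t.higher}, which plays no role in it, is proved in section~\ref{s.higher}.

\section{Proof of theorem~\ref{t.main}}\label{s.proof}

Rescaling $\mu$ only changes the constants, so we assume $\mu(X)=1$.
Norms are Euclidean, and thus $\|M^{-1}\|=\|M\|\ge1$ for $M\in\G$.
We write $\rho(M)$ for the spectral radius, and put $C=\sup\|A\|$.

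There are three parts:
\begin{itemize}
\item in \S~\ref{ss.closing} we find the random letters that complete a given product;
\item in \S~\ref{ss.towers} we lay out the completed words as towers, which defines $S$;
\item in \S~\ref{ss.end} we check that $S$ is close to $T$ and has small exponent.
\end{itemize}

\subsection{Completing a product}\label{ss.closing}

The point of the next lemma is that neither bound depends on $H$.

\begin{lemma}\label{l.closing}
For every $H\in\G$ there is a probability measure $\eta$ on $X^{2N}$ such that each of
its $2N$ marginals is at most $\mu/\kappa$, and
$$
|\trace (A(\xi)H)|\le 2C^{2N}\quad\text{for $\eta$-a.e.\ }\xi\in X^{2N}.
$$
\end{lemma}

\begin{proof}
Since $\det H=1$, there is an orthonormal basis $e,f$ of $\R^2$ with $\|Hf\|\le1$.
Divide $\P^1$ into $q\ge\pi\|H\|$ arcs $J_1,\dots,J_q$, each of angle $\pi/q$, and let
$$
Y_j=\{y\in X^N;\ A(y)He\in J_j\},\qquad
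Z_j=\{z\in X^N;\ A(z)^{-1}f\in J_j\},
$$
where a vector stands for its direction. By \eqref{e.rich}, $\{Y_j\}$ and $\{Z_j\}$ are
two partitions of $X^N$ into sets of measure at least $\kappa\,m(J_j)$. Define
\begin{equation}\label{e.eta}
\eta=\sum_{j=1}^q m(J_j)\;
\frac{\mu^N|_{Y_j}}{\mu^N(Y_j)}\times\frac{\mu^N|_{Z_j}}{\mu^N(Z_j)}\,.
\end{equation}
Both projections of $\eta$ to $X^N$ are at most $\mu^N/\kappa$, which gives the bound
on the marginals.

Now take $\xi=(y,z)\in Y_j\times Z_j$ and let $R=A(\xi)=A(z)A(y)$.
The directions of $A(y)He$ and $A(z)^{-1}f$ make an angle at most $\pi/q$.
As $\det A(z)=1$, we get
$$
|\langle RHe,e\rangle|=|\det(RHe,f)|=|\det(A(y)He,\,A(z)^{-1}f)|
\le C^{2N}\|H\|\,\frac{\pi}{q}\le C^{2N}.
$$
Also $|\langle RHf,f\rangle|\le\|R\|\le C^{2N}$.
The trace of $RH$ is the sum of these two inner products.
\end{proof}

\subsection{Words and towers}\label{ss.towers}

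Fix $T$, $\cB$ and $n$ as in proposition~\ref{p.approx}, and put
$$
\ell=n+2N,\qquad b=2N/\kappa .
$$
Choose a finite measurable partition $\cP$ of $X$ such that:
\begin{itemize}
\item[(a)] for each $B\in\cB$, both $B$ and $TB$ are unions of atoms;
\item[(b)] $\trace A(\cdot)$ varies by at most $1$ on each \emph{box}
$P_1\times\dots\times P_\ell$, where $P_i\in\cP$.
\end{itemize}
Condition (b) holds as soon as $A$ has small enough oscillation on each atom, and this
can be arranged because $A$ is bounded.

\paragraph{Weights.}
For $a=(P_1,\dots,P_n)\in\cP^n$, let
$$
D_a=\{x;\ T^{i-1}x\in P_i\text{ for }1\le i\le n\}.
$$
If $D_a$ is not empty, pick a point $x_a\in D_a$, and let $\eta_a$ be given by
lemma~\ref{l.closing} for $H=A_T^n(x_a)$.
To each $w=(P_1,\dots,P_\ell)\in\cP^\ell$ beginning with $a$ we give the weight
$$
p(w)=\mu(D_a)\,\eta_a(P_{n+1}\times\dots\times P_\ell),
$$
understood as $0$ if $D_a$ is empty.

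This is a probability on $\cP^\ell$. Given $P\in\cP$, the probability that $P_i=P$
equals $\mu(P)$ if $i\le n$, since $T$ preserves $\mu$.
If $i>n$, it is at most $\mu(P)/\kappa$, by the lemma. Summing over $i$,
\begin{equation}\label{e.room}
\sum_{i=1}^{\ell}\ \sum_{w;\;P_i=P}\frac{p(w)}{n+b}\ \le\ \mu(P)
\qquad\text{for every }P\in\cP.
\end{equation}

\paragraph{Towers.}
From now on consider only those $w=(P_1,\dots,P_\ell)$ with $p(w)>0$.
By \eqref{e.room} and non-atomicity, we can choose sets
$$
E_{w,i}\subset P_i,\qquad \mu(E_{w,i})=\frac{p(w)}{n+b}\qquad(1\le i\le\ell),
$$
which are disjoint for distinct pairs $(w,i)$. For each $w$, define $S$ by isomorphisms
$$
E_{w,1}\to E_{w,2}\to\cdots\to E_{w,\ell}\to E_{w,1},
$$
the last one being the inverse of the composition of the others.
Outside these towers let $S$ be the identity.
Then $S\in\Aut(X,\mu)$ and $S^\ell=\id$.
For each $i$, the $i$-th \emph{level} $\bigcup_w E_{w,i}$ has measure $1/(n+b)$.

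\subsection{End of the proof}\label{ss.end}

\begin{proof}[Proof of proposition~\ref{p.approx}]
\emph{$S$ is close to $T$.}
Let $x\in E_{w,i}$ with $i<n$, where $w$ begins with $a$, and let $x'=T^{i-1}x_a$.
Then $x$ and $x'$ lie in the atom $P_i$, while $Sx$ and $Tx'$ lie in the atom $P_{i+1}$.
So for $B\in\cB$, condition (a) gives
$$
x\in B\iff x'\in B\iff Tx'\in TB\iff Sx\in TB.
$$
Thus $B\sd S^{-1}TB$ misses the first $n-1$ levels, and
\begin{equation}\label{e.close}
\mu(SB\sd TB)=\mu(B\sd S^{-1}TB)\le 1-\frac{n-1}{n+b}=\frac{b+1}{n+b}\,.
\end{equation}

\emph{The exponent is small.}
Let $x\in E_{w,1}$, where $w$ begins with $a$, and let $M=A_S^\ell(x)$.
Since $p(w)>0$, the box $P_1\times\dots\times P_\ell$ contains a word
$(x_a,\dots,T^{n-1}x_a,\xi)$ in which $\xi$ satisfies the trace bound of
lemma~\ref{l.closing}. It also contains $(x,Sx,\dots,S^{\ell-1}x)$. By (b),
$$
|\trace M|\le K,\qquad\text{where }K=2C^{2N}+1.
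$$
Either $\rho(M)=1$ or $\rho(M)+\rho(M)^{-1}=|\trace M|$, so $\rho(M)\le K$.
As $S^\ell x=x$, the exponent along the orbit of $x$ is
$\frac1\ell\log\rho(M)\le\frac1\ell\log K$.

The towers have total measure $\ell/(n+b)$. Their complement has measure at most
$b/(n+b)$, and there the exponent is at most $\log C$. Therefore
$$
\LE(A,S)\le\frac{\log K+b\log C}{n+b}\,.
$$
The proposition holds with $c=\max(b+1,\ \log K+b\log C)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.main}]
For each integer $j\ge1$, the set $\{T;\ \LE(A,T)<1/j\}$ is dense by
proposition~\ref{p.approx} and open by proposition~\ref{p.semi}.
Since $\LE\ge0$, the intersection of these sets is $\{T;\ \LE(A,T)=0\}$.
\end{proof}

\section{More consequences: the higher-dimensional case}\label{s.higher}

Let $A$ and $k$ be as in theorem~\ref{t.higher}, again with $\mu(X)=1$.
In this section matrices act on $\wedge^k\R^d$, and the symbols $\|\cdot\|$, $\rho$, $C$
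and $\LE$ refer to that action. We identify $k$-planes with directions of decomposable
vectors. The two largest singular values in this action are
$s_1=\sigma_1\cdots\sigma_k$ and $s_2=s_1\sigma_{k+1}/\sigma_k$.
Put $g=\frac12\log(s_1s_2)$. By bounded convergence,
\begin{equation}\label{e.drop}
\lim_{n\to\infty}\frac1n\int g(A_T^n)\,d\mu
=\LE(A,T)-\frac12\int(\lambda_k-\lambda_{k+1})\,d\mu .
\end{equation}
We will make $\LE$ drop to about this value, as Bochi and Viana \cite{BV} do by
perturbing the matrices.

\begin{lemma}\label{l.higher}
For every $H\in\SL(d,\R)$ there is a probability measure $\eta$ on $X^{2N}$, with all
marginals at most $\mu/\kappa$, such that
$$
\log\rho(A(\xi)H)\le g(H)+\log(2C^{2N})\quad\text{for $\eta$-a.e.\ }\xi.
$$
\end{lemma}

\begin{proof}
Write $s_i=s_i(H)$. The singular value decomposition in $\R^d$ gives decomposable unit
vectors $e,f,u\in\wedge^k\R^d$ such that $f\perp e$, $He=s_1u$, and
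$$
H=s_1\langle\cdot,e\rangle u+F,\qquad\|F\|=s_2 .
$$
Partition the Grassmannian into sets $J_1,\dots,J_q$ of positive measure and small
diameter, and define $Y_j$, $Z_j$ and $\eta$ as in \eqref{e.eta}.
The marginals are bounded as before.

Let $(y,z)\in Y_j\times Z_j$ and $R=A(z)A(y)$. The directions of $Ru$ and $f$ both lie
in $A(z)J_j$. The matrices $A(z)$ stay in a compact set, so they act equicontinuously.
Hence, if the diameters are small enough, $|\langle Ru,e\rangle|\le C^{2N}s_2/s_1$.
Expanding both factors $H$ in $HRH$ now gives four terms, each of norm at most
$C^{2N}s_1s_2$. Thus $\rho(RH)^2\le\|RHRH\|\le4C^{4N}s_1s_2$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.higher}]
Given $T$, $\cB$ and $n$, construct $S$ as in \S~\ref{ss.towers}, using
lemma~\ref{l.higher}. In place of (b), require that $\log\rho(A(\cdot))$ vary by at
most $1$ on boxes of length $\ell$, and $g(A(\cdot))$ by at most $1$ on boxes of
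length $n$. This is possible because $\log\rho$ and $g$ are continuous on $\SL(d,\R)$.
Estimate \eqref{e.close} used only (a), so it still holds.

The towers whose word begins with $a$ have total measure $\ell\mu(D_a)/(n+b)$.
On them the upper exponent is at most $\frac1\ell\big(\inf_{D_a}g(A_T^n)+K'\big)$,
where $K'=2+\log(2C^{2N})$. Consequently
$$
\LE(A,S)\le\frac{1}{n+b}\left(\int g(A_T^n)\,d\mu+K'+b\log C\right).
$$
Let $n\to\infty$. Since $\cB$ is arbitrary, \eqref{e.close} and \eqref{e.drop} show that
$\int(\lambda_k-\lambda_{k+1})\,d\mu=0$ whenever $\LE(A,\cdot)$ is continuous at $T$.
This function is upper semicontinuous, by proposition~\ref{p.semi} applied to
$\wedge^kA$, so its continuity points form a residual set.
\end{proof}

\appendix
\section{Appendix: semicontinuity}

The following fact is standard (compare \cite[proposition A.2]{BF}).
We prove it for completeness.

\begin{prop}\label{p.semi}
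If $A\colon X\to\SL(d,\R)$ is bounded and measurable, then $\LE(A,\cdot)$ is upper
semicontinuous on $\Aut(X,\mu)$.
\end{prop}

\begin{proof}
By bounded convergence and subadditivity,
$\LE(A,T)=\inf_n\frac1n\int\log\|A_T^n\|\,d\mu$.
It suffices to show that each of these integrals is continuous in $T$.

Let $S\to T$. For a measurable set $E$, putting $B=T^{-1}E$, we have
$$
\|1_E\circ S-1_E\circ T\|_1=\mu(S^{-1}TB\sd B)=\mu(TB\sd SB)\to0.
$$
Simple functions are dense in $L^1$ and composition with an automorphism is an isometry,
so $\varphi\circ S\to\varphi\circ T$ in $L^1$ for every $\varphi\in L^1$.
By induction $\varphi\circ S^i\to\varphi\circ T^i$, because
$$
\|\varphi\circ S^{i+1}-\varphi\circ T^{i+1}\|_1\le
\|\varphi\circ S^{i}-\varphi\circ T^{i}\|_1
+\|(\varphi\circ T^{i})\circ S-(\varphi\circ T^{i})\circ T\|_1 .
$$
Apply this to the entries of $A$. The function
$(M_1,\dots,M_n)\mapsto\log\|M_n\cdots M_1\|$ is Lipschitz on bounded subsets of
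$\SL(d,\R)^n$, and so $\log\|A_S^n\|\to\log\|A_T^n\|$ in $L^1$.
\end{proof}

\begin{thebibliography}{BeV}

\bibitem[Ar]{Ar} L.~Arnold.
\emph{Random dynamical systems.} Springer, 1998.

\bibitem[AR]{AR} A.~Avila, T.~Roblin.
Uniform exponential growth for some $\SL(2,\R)$ matrix products.
\emph{J. Mod. Dyn.} 3 (2009), 549--554.

\bibitem[BeV]{BeV} M.~Bessa, P.~Varandas.
Trivial and simple spectrum for $\SL(2,\R)$ cocycles with free base and fiber dynamics.
arXiv:1209.2293.

\bibitem[B]{B} J.~Bochi.
Genericity of zero Lyapunov exponents.
\emph{Ergodic Theory Dynam. Systems} 22 (2002), 1667--1696.

\bibitem[BF]{BF} J.~Bochi, B.~Fayad.
Dichotomies between uniform hyperbolicity and zero Lyapunov exponents for
$\SL(2,\R)$ cocycles.
\emph{Bull. Braz. Math. Soc.} 37 (2006), 307--349. arXiv:math/0510232.

\bibitem[BV]{BV} J.~Bochi, M.~Viana.
The Lyapunov exponents of generic volume-preserving and symplectic maps.
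\emph{Ann. of Math.} 161 (2005), 1423--1485.

\bibitem[CD]{CD} M.~Colombo, S.~Di Marino.
Equality between Monge and Kantorovich multimarginal problems with Coulomb cost.
\emph{Ann. Mat. Pura Appl.} 194 (2015), 307--320.

\bibitem[FK]{FK} B.~Fayad, R.~Krikorian.
Exponential growth of product of matrices in $\SL(2,\R)$.
\emph{Nonlinearity} 21 (2008), 319--323.

\bibitem[H]{H} P.~R.~Halmos.
\emph{Lectures on ergodic theory.} Mathematical Society of Japan, 1956.

\end{thebibliography}

\end{document}
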